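\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,tikz-cd,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{introtheorem}{Theorem}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\q}{\mathfrak q}
\newcommand{\one}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Catp}{\mathsf{Cat}^p_\infty}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\KR}{\mathsf{KR}}
\newcommand{\GW}{\mathsf{GW}}
\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Fun}{Fun}
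\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fm}{Fm}
\DeclareMathOperator{\Pn}{Pn}
\DeclareMathOperator{\Met}{Met}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\Cob}{Cob}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\fib}{fib}

\title{A direct comparison of two constructions of real algebraic $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Heine, Spitzweck and Verdugo that their real $K$-theory genuine $C_2$-spectrum agrees with the (connective) one of Calm\`es et al. The comparison uses neither pro-dualities nor an additivity theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Real algebraic $K$-theory, introduced by Hesselholt and Madsen \cite{HM}, combines the $K$-theory of a category and the hermitian $K$-theory of its forms in one genuine $C_2$-spectrum. If $2$ is not invertible, a duality alone does not determine what a form should be. Three frameworks supply the missing datum: the form categories of Schlichting \cite{Sch21}, the Poincar\'e $\infty$-categories of Calm\`es et al.\ \cite{CDH1,CDH2}, and the genuine dualities of Heine, Spitzweck and Verdugo \cite{HSV19}.

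The first two are compared by Marlowe and Schlichting \cite{MS}, and the last two in \cite{HSV24}. This note gives a simpler proof of the main result of the latter paper.

\begin{introtheorem}[Theorem \ref{main}]\label{A}
Let $\cC$ be a stable $\infty$-category with genuine duality, with associated Poincar\'e $\infty$-category $\cC'$. The genuine $C_2$-spectra $\KR(\cC)$ of Heine--Spitzweck--Verdugo and $\KR'(\cC')$ of Calm\`es et al.\ are equivalent, naturally in $\cC$.
\end{introtheorem}

Both spectra are defined exactly as in \cite[Section 7]{HSV24}. In particular both are connective; see Remark \ref{connective}.

The definitions differ in two respects. First, one uses the real $S$-construction and the other the hermitian $Q$-construction.

\begin{introtheorem}[Theorem \ref{SQ}]\label{B}
Restriction identifies the objects of $S_{2\bullet+1}\cC$ and their non-degenerate forms with those of $Q_\bullet\cC'$.
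\end{introtheorem}

In \cite{HSV24} this is obtained by developing a theory of genuine pro-dualities, using it to extend the $Q$-construction to Waldhausen $\infty$-categories, and reducing to degrees $0$ and $1$ through Segal conditions on both sides. Theorem \ref{A} needs only the stable case. We treat it in all degrees at once, by Kan extension and two adjunctions between finite posets.

Second, one definition takes loops along the sign representation, while the other shifts the quadratic functor and takes ordinary loops.

\begin{introtheorem}[Theorem \ref{spaces}]\label{C}
The fixed points of the real $K$-theory space of $\cC$ are naturally equivalent to the Grothendieck--Witt space of $\cC'$.
\end{introtheorem}

This is \cite[Theorem 6.14]{HSV24} and, independently, \cite[Proposition B.1.2]{CDH2}. The known passage from Theorem \ref{B} to Theorem \ref{C} is the Bott--Genauer sequence, which rests on the additivity theorem of \cite{CDH2} and the theory of Poincar\'e--Verdier sequences. We show instead that the two spaces are classifying spaces of the same $\infty$-category. On objects the reason is the following.

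\begin{center}
\emph{A shifted Poincar\'e object with two Lagrangians\\ is the same as a Poincar\'e object with a map into it.}
\end{center}

A reader who grants the Bott--Genauer sequence, as \cite{HSV24} does, can skip Proposition \ref{monoidalB} and the proofs in Section \ref{sec:spaces}.

Several ideas are borrowed. Without forms, Theorem \ref{B} is due to Waldhausen \cite[\S1.9]{Wal} and Barwick \cite{Bar}. A hermitian version for exact categories is in \cite{Sch10}, and our comparison map is the one of \cite{HSV24}. The use of a comma category and direct sums to model a loop space follows Gillet--Grayson \cite{GG} and Giffen \cite{Gif}. Lemma \ref{glue} is a form of Ranicki's algebraic glueing \cite[\S1.7]{Ran}, and the description of slices by metabolic objects comes from \cite{CDH2}. The formal deduction of Theorem \ref{A} from Theorem \ref{C} is that of \cite[Section 7]{HSV24}. The contribution of this note lies in the proofs of Theorems \ref{B} and \ref{C}.

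\section{Background}

We recall the definitions and the foundational facts that we use. A real $\infty$-category is one enriched in genuine $C_2$-spaces. Limits of contravariant diagrams on a poset $P$ are written $\lim_P$. A functor with a left adjoint is cofinal, so restriction along it does not change such limits.

\subsection{Input}

A Poincar\'e $\infty$-category is a small stable $\infty$-category $\cC$ with a reduced $2$-excisive functor $\q\colon\cC^\op\to\Sp$ whose bilinear part is $B(X,Y)=\hom(X,Y^\vee)$ for a duality $(-)^\vee$. A form on $X$ is a point of $\Omega^\infty\q(X)$. It is non-degenerate if the induced map $X\to X^\vee$ is an equivalence. We write $\Pn\cC$ for the space of objects with a non-degenerate form, and $\cC[1]$ for $(\cC,\Sigma\q)$. We use three basic facts from \cite{CDH1}.

\begin{enumerate}
\item[(P1)] The $\infty$-category $\Catp$ of Poincar\'e $\infty$-categories is semiadditive. It has finite limits, computed on underlying $\infty$-categories and quadratic functors, and $\Pn$ preserves them \cite[\S\S4.1, 6.1]{CDH1}.
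\item[(P2)] For $\A$ stable, $\Hyp\A=\A\times\A^\op$ with the quadratic functor $(X,X')\mapsto\hom(X,X')$ is Poincar\'e, and the first projection gives $\Pn\Hyp\A\simeq\A^\simeq$. The assignment $Y\mapsto(Y,Y^\vee)$, with the map $\q(Y)\to B(Y,Y)$, is a Poincar\'e functor $\cC\to\Hyp\cC$ \cite[\S2.2]{CDH1}.
\item[(P3)] Consider an exact square whose two edges out of the initial vertex have fibres $F_1,F_2$. Its image under $\q$ has total cofibre $B(F_1,F_2)$ \cite[Lemma 1.1.19]{CDH1}.
\end{enumerate}

A genuine duality on an $\infty$-category $\cC$ consists of a duality and a right fibration $H_\cC\to\cH(\cC)$, where $\cH(\cC)=\Tw(\cC)^{hC_2}$. We call the fibre $\Fm(X)$ of $H_\cC\to\cC$ over $X$ the space of forms on $X$. It maps to $\Map(X,X^\vee)^{hC_2}$, so non-degeneracy and $\Pn\cC$ make sense as before. The core $\cC^\simeq$ is a genuine $C_2$-space with fixed points $\Pn\cC$.

The word ``associated'' in Theorem \ref{A} refers to the equivalence of real $\infty$-categories between stable $\infty$-categories with genuine duality and $\Catp$ \cite[Theorem 6.27]{HSV19}. It keeps the underlying $\infty$-category with duality, and $\Fm=\Omega^\infty\q$. From now on we identify $\cC$ with $\cC'$.

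\subsection{The real $S$-construction}

Let $K$ be a poset with an order-reversing involution $k\mapsto k^\vee$, so that $\cH(K)=\{k\mid k\le k^\vee\}$. The cotensor $\cC^K$ is $\Fun(K,\cC)$ with the duality $(X^\vee)_k=(X_{k^\vee})^\vee$ and the refinement
\[
\cH(\Fun(K,\cC))\times_{\Fun(\cH(K),\cH(\cC))}\Fun(\cH(K),H_\cC);
\]
see \cite[Proposition 2.43, Corollary 7.18]{HSV19}. Thus forms on $X\in\cC^K$ are given by a pullback square
\begin{equation}\label{forms}
\begin{tikzcd}
\Fm(X)\ar[r]\ar[d] & \lim_{k\in\cH(K)}\Fm(X_k)\ar[d]\\
\Map(X,X^\vee)^{hC_2}\ar[r] & \bigl(\lim_{k\in\cH(K)}\Map(X_k,(X_k)^\vee)\bigr)^{hC_2}.
\end{tikzcd}
\end{equation}
The bottom arrow is induced by the equivariant map that takes $X\to X^\vee$ to the composites $X_k\to(X_{k^\vee})^\vee\to(X_k)^\vee$.

Give $\Ar[N]=\{(a,b)\mid 0\le a\le b\le N\}\subset\mathbb Z^2$ the product order and the involution $(a,b)^\vee=(N-b,N-a)$. A \emph{unit square} is a subset $\{a,a+1\}\times\{b,b+1\}$ of $\mathbb Z^2$. Then $S_N\cC\subset\cC^{\Ar[N]}$ is the full subcategory, with the restricted genuine duality, of diagrams that vanish on the diagonal and are exact on unit squares, or equivalently on all rectangles. The edgewise subdivision $[n]\mapsto[n]*[n]^\op=[2n+1]$ yields a simplicial $\infty$-category with genuine duality $S_{2\bullet+1}\cC$.

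\subsection{The hermitian $Q$-construction}

Let $\Tw[n]=\{(i,j)\mid i\le j\}\subset[n]\times[n]^\op$. Then $Q_n\cC\subset\Fun(\Tw[n],\cC)$ consists of the diagrams that are exact on all rectangles, and carries the quadratic functor
\[
\q_n(X)=\lim_{k\in\Tw[n]}\q(X_k).
\]
These form a complete Segal object in $\Catp$ \cite[\S2.2]{CDH2}. Hence $\Pn Q_\bullet\cC$ and $(Q_\bullet\cC)^\simeq$ are the nerves of $\infty$-categories, which we denote by $\Cob(\cC)$ and $\Span(\cC)$. Unlike \cite{CDH2}, we build no shift into the notation $\Cob$.

The metabolic category $\Met\cC\subset Q_1\cC$ consists of the spans $0\leftarrow W\to Z$. Its quadratic functor is $\fib(\q(Z)\to\q(W))$, and the dual of $W\to Z$ is $(Z/W)^\vee\to Z^\vee$ \cite[\S2.3]{CDH1}. A point of $\Pn\Met\cC$ is called a Poincar\'e object $Z$ with a Lagrangian $W$.

\subsection{The $K$-theory spaces}

The real $K$-theory space of \cite{HSV19} and the Grothendieck--Witt space of \cite{CDH2} are
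\[
\mathcal{KR}(\cC)=\Omega^{1,1}|(S_{2\bullet+1}\cC)^\simeq|,
\qquad
\GW(\cC)=\Omega|\Cob(\cC[1])|.
\]
The sign sphere $S^{1,1}$ is the cofibre of $(C_2)_+\to S^0$, and fixed points commute with colimits of genuine $C_2$-spaces. Therefore
\begin{equation}\label{fixed}
\mathcal{KR}(\cC)^{C_2}\simeq\fib\bigl(|\Pn S_{2\bullet+1}\cC|\to|(S_{2\bullet+1}\cC)^\simeq|\bigr).
\end{equation}

\section{Two tools}

Neither result of this section involves forms. The first lets us extend diagrams one vertex at a time.

\begin{lemma}\label{fill}
Let $P\subset\mathbb Z^2$ be finite. Let $v\notin P$ be the terminal (resp.\ initial) vertex of a unit square whose other vertices lie in $P$. A diagram on $P\cup\{v\}$ in a stable $\infty$-category is left (resp.\ right) Kan extended from $P$ if and only if it is exact on this square.
\end{lemma}

\begin{proof}
Suppose $v$ is terminal, and let $u$ be the initial vertex. The inclusion of the three vertices other than $v$ into $\{p\in P\mid p<v\}$ has the left adjoint $p\mapsto\sup(p,u)$. So the Kan extension at $v$ is their pushout. The other case is dual.
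\end{proof}

For a functor $f\colon\A\to\B$ of small $\infty$-categories, put $b/f=\A\times_\B\B_{b/}$ and $\Phi(b)=|b/f|$. Quillen's Theorem B states that if $\Phi$ inverts every morphism of $\B$, then the canonical map from $\Phi(b)$ to the fibre of $|\A|\to|\B|$ over $b$ is an equivalence; see \cite{Bar} for $\infty$-categories. The second tool verifies this hypothesis.

\begin{proposition}\label{monoidalB}
Let $f\colon\A\to\B$ be a symmetric monoidal functor such that
\begin{enumerate}
\item every object of $\A$ is dualizable;
\item for every $b\in\B$ there is $b'\in\B$ with $b\otimes b'$ in the essential image of $f$;
\item whenever $\B$ has a morphism $b\to c$, it has a morphism $c\to b$;
\item the monoid $\pi_0\Phi(\one)$ is a group.
\end{enumerate}
Then the canonical map $|\one/f|\to\fib(|\A|\to|\B|)$ is an equivalence.
\end{proposition}

\begin{proof}
The tensor product gives homotopy associative and unital products $\Phi(b)\times\Phi(c)\to\Phi(b\otimes c)$, natural in $b$ and $c$. Call $x\in\Phi(b)$ \emph{invertible} if $x\cdot(-)\colon\Phi(c)\to\Phi(b\otimes c)$ is an equivalence for all $c$. We claim that every $x$ is invertible. For $b=\one$ this follows from (4).

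Let $a\in\A$ have dual $a^*$. Multiplication by $u=(a,\id)\in\Phi(fa)$ is induced by the functor $a\otimes-\colon c/f\to(fa\otimes c)/f$. This functor has a right adjoint, which takes $fa\otimes c\to fa'$ to its transpose $c\to f(a^*\otimes a')$. So $u$ is invertible. In particular every point of $\Phi(fa)$ is homotopic to $ug$ for some $g\in\Phi(\one)$, and is therefore invertible.

Now let $x=(a,\,b\to fa)$ be arbitrary. Choose $b'$ as in (2), and a morphism $fa\to b$ by (3). The composite
\[
b'\to b'\otimes fa\otimes f(a^*)\to b'\otimes b\otimes f(a^*)
\]
ends in the essential image of $f$, so it defines a point $x'\in\Phi(b')$. Both $x'x$ and $xx'$ are invertible by the previous paragraph. Hence $x$ is invertible by two-out-of-six.

Finally, let $\varphi\colon c\to b$. If $\Phi(b)$ is empty, so is $\Phi(c)$ by (3). Otherwise choose $x\in\Phi(b)$. The composite of the equivalence $x\cdot(-)\colon\Phi(\one)\to\Phi(b)$ with $\varphi^*\colon\Phi(b)\to\Phi(c)$ is the equivalence $(\varphi^*x)\cdot(-)$. So $\varphi^*$ is an equivalence, and Theorem B applies.
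\end{proof}

\section{Comparison of the $S$- and $Q$-constructions}

Fix a Poincar\'e $\infty$-category $\cC$. We compare objects, then pairings, then forms.

\begin{notation}
Let $N=2n+1$ and $K=\Ar[N]$, so that $\cH(K)=\{(a,b)\in K\mid a+b\le N\}$. Put
\[
R=\{(a,b)\in K\mid a\le n<b\},\qquad T=R\cap\cH(K).
\]
The map $(i,j)\mapsto(i,N-j)$ identifies $[n]\times[n]^\op$ with $R$ and $\Tw[n]$ with $T$, naturally in $[n]$. The involution preserves $R$, where it becomes $(i,j)\mapsto(j,i)$.
\end{notation}

\begin{lemma}\label{objects}
Restriction $S_N\cC\to\Fun(R,\cC)$ is fully faithful, and the diagrams in its image are left Kan extended from $T$. Restriction $S_N\cC\to Q_n\cC$ is an equivalence.
\end{lemma}

\begin{proof}
Starting from an object of $Q_n\cC$, adjoin the remaining points of $K$ in three stages.
\begin{enumerate}
\item Adjoin $R\setminus T$ by left Kan extension, in order of increasing $a+b$.
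\item Adjoin the points $(a,a)$ with $a\le n$ by left Kan extension, and then those with $a>n$ by right Kan extension.
\item Adjoin the points with $a<b\le n$ by right Kan extension, in order of decreasing $a+b$. Then adjoin those with $n<a<b$ by left Kan extension, in order of increasing $a+b$.
\end{enumerate}
The indexing posets in (2) are empty, so these are extensions by zero. Each step in (1) and (3) is an instance of Lemma \ref{fill}, and each unit square of $K$ not contained in $T$ occurs exactly once. The resulting diagrams are thus precisely the objects of $S_N\cC$. The claims follow, because Kan extension along a full inclusion is fully faithful, with restriction as inverse on its image \cite[Proposition 4.3.2.15]{HTT}.
\end{proof}

\begin{lemma}\label{pairings}
For $X,Y\in S_N\cC$, the natural map
\[
\Map(X,Y^\vee)\to\lim_{k\in T}\Map(X_k,(Y_k)^\vee)
\]
is an equivalence.
\end{lemma}

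\begin{proof}
Put $\beta(k,l)=\Map(X_k,(Y_l)^\vee)$, and for $U\subset K$ put $P(U)=\{(k,l)\in U\times U\mid k\le l^\vee\}$. If $U$ is stable under the involution, then $P(U)$ is its twisted arrow category, so $\lim_{P(U)}\beta=\Map(X|_U,Y^\vee|_U)$. The map in question is the composite of the restrictions
\[
\lim_{P(K)}\beta\to\lim_{P(R)}\beta\to\lim_{P(T)}\beta\to\lim_{k\in T}\beta(k,k).
\]
The first is an equivalence because restriction to $R$ is fully faithful.

For $(k,l)\in P(R)$, the elements of $P(T)$ below $(k,l)$ form the product $T_{\le k}\times T_{\le l}$. Since $X|_R$ and $Y|_R$ are left Kan extended from $T$, the limit of $\beta$ over this product is $\beta(k,l)$. So $\beta$ on $P(R)^\op$ is right Kan extended from $P(T)^\op$, and the second map is an equivalence.

View the elements of $T=\Tw[n]$ as non-empty intervals in $[n]$, ordered by reverse inclusion. Then $P(T)$ consists of the pairs of intervals that meet, and intersection is left adjoint to the diagonal $T\to P(T)$. So the third map is an equivalence.
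\end{proof}

\begin{construction}
The functors $H_{\cC^K}\to\Fun(\cH(K),H_\cC)\to\Fun(T,H_\cC)$ cover restriction from $K$ to $T$, and are natural in $[n]$ and $\cC$. Let $\theta$ be their composite. Over $X\in S_N\cC$ it is the map
\begin{equation}\label{theta}
\Fm(X)\to\lim_{k\in\cH(K)}\Fm(X_k)\to\lim_{k\in T}\Fm(X_k)=\Omega^\infty\q_n(X|_T).
\end{equation}
\end{construction}

\begin{theorem}\label{SQ}
The functor $\theta$ induces an equivalence of simplicial spaces $\Pn S_{2\bullet+1}\cC\simeq\Pn Q_\bullet\cC$ covering the equivalence $(S_{2\bullet+1}\cC)^\simeq\simeq(Q_\bullet\cC)^\simeq$, naturally in $\cC$.
\end{theorem}

\begin{proof}
The inclusion $T\subset\cH(K)$ has the left adjoint $(a,b)\mapsto(a,\max(b,n+1))$. Hence the second map in \eqref{theta} is an equivalence. For the same reason Lemma \ref{pairings} holds with $\cH(K)$ in place of $T$. So the bottom arrow of \eqref{forms} is an equivalence, and with it the top arrow, which is the first map in \eqref{theta}.

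It remains to match the non-degenerate forms. A form $q$ on $X$ is non-degenerate exactly when the induced map $\Map(Y,X)\to\Map(Y,X^\vee)$ is an equivalence for all $Y$. The target in Lemma \ref{pairings} is $\Omega^\infty$ of the bilinear part of $\q_n$, and by \eqref{forms} the pairing underlying $q$ goes to the pairing underlying $\theta(q)$. Lemmas \ref{objects} and \ref{pairings} therefore identify this map for $q$ with the corresponding map for $\theta(q)$.
\end{proof}

\begin{remark}\label{swap}
Call $X\in Q_n\cC$ \emph{forward} if all maps $X_{i,j}\to X_{i,j'}$ are equivalences, and \emph{backward} if all maps $X_{i,j}\to X_{i',j}$ are. By Lemmas \ref{objects} and \ref{pairings}, the dual of $X$ is $(i,j)\mapsto(X_{j,i})^\vee$, where $X$ is first extended to $[n]\times[n]^\op$ by exact squares. If $X$ depends on only one coordinate, so does this extension. Hence the duality of $Q_n\cC$ exchanges forward and backward objects.
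\end{remark}

\section{Comparison of Grothendieck--Witt spaces}\label{sec:spaces}

By \eqref{fixed} and Theorem \ref{SQ}, we have to compare the fibre of $|\Cob(\cC)|\to|\Span(\cC)|$ with $\Omega|\Cob(\cC[1])|$. We first identify the corresponding comma categories, and then apply Proposition \ref{monoidalB}.

\begin{lemma}\label{slices}
The following descriptions are natural in $[n]$ and $\cC$.
\begin{enumerate}
\item The space of $n$-simplices of $\Cob(\cC)_{0/}$ is the subspace of $\Pn\Met(Q_n\cC)$ on those $W\to Z$ with $W$ backward.
\item The space of $n$-simplices of $\Span(\cC)_{/0}$ is the space of arrows $F\to Y$ in $Q_n\cC$ with $F$ forward and $Y/F$ backward.
\end{enumerate}
The projections to $\Cob(\cC)$ and $\Span(\cC)$ record $Z$ and $Y$, respectively.
\end{lemma}

\begin{proof}
Label the vertices of $[n+1]$ by $-1,0,\dots,n$, and let $L_n\subset Q_{n+1}\cC$ be the Poincar\'e subcategory defined by $X_{-1,-1}=0$. The nerve of $\Cob(\cC)_{0/}$ is $\Pn L_\bullet$. Consider the map $[1]\times[n]\to[n+1]$ given by $(0,i)\mapsto-1$ and $(1,i)\mapsto i$. Restricting diagrams and forms along the induced map of twisted arrow categories gives a natural functor
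\[
r\colon L_n\to\Met(Q_n\cC),\qquad X\mapsto(W\to Z),\qquad W_{i,j}=X_{-1,j},\quad Z_{i,j}=X_{i,j}.
\]

Let $t\colon\Tw[n]\to[n]^\op$ be the second projection. It has the fully faithful left adjoint $j\mapsto(0,j)$. So $t$ is cofinal, and $t^*$ identifies $\Fun([n]^\op,\cC)$ with the backward objects. The zero at the maximal element $(-1,-1)$ of $\Tw[n+1]$ carries no data, and the complement of this element is the mapping cylinder of $t$. Thus a diagram vanishing at $(-1,-1)$ is the same as an arrow $W\to Z$ of diagrams on $\Tw[n]$ with $W$ backward. The rectangles meeting the row $i=-1$ are exact if and only if $Z/W$ is forward. Hence $r$ is fully faithful, and its image consists of the arrows with $W$ backward and $Z/W$ forward. Taking cores and reversing the order of the vertices proves (2).

By the Segal condition, $\q_{n+1}(X)$ is the fibre of $\q_n(Z)\to\q(W_{0,0})$. By cofinality of $t$, the map $\q_n(W)\to\q(W_{0,0})$ is an equivalence. So $r$ is an equivalence on quadratic functors. Its image is closed under duality by Remark \ref{swap}, so $\Pn L_n$ is the space of Poincar\'e objects of $\Met(Q_n\cC)$ lying in that image. For a Poincar\'e object we have $Z/W\simeq W^\vee$, so the condition on $Z/W$ follows from the one on $W$. This proves (1).
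\end{proof}

\begin{lemma}\label{glue}
There is an equivalence, natural in $\cC$,
\[
\Pn\Met(\cC[1])\times_{\Pn(\cC[1])}\Pn\Met(\cC[1])\;\simeq\;\Pn\cC\times_{\cC^\simeq}(\Ar\cC)^\simeq,
\]
where $\Ar\cC\to\cC$ takes the target. It sends $W_1\to Z\leftarrow W_2$ to $F_1\to Y$, where $Y=W_1\times_ZW_2$ and $F_1=\fib(Y\to W_1)$. Moreover $F_1\simeq W_2^\vee$.
\end{lemma}

\begin{proof}
By (P1) and (P2), the two sides are the spaces of Poincar\'e objects of
\[
\E=\Met(\cC[1])\times_{\cC[1]}\Met(\cC[1])
\qquad\text{and}\qquad
\E'=\cC\times_{\Hyp\cC}\Hyp(\Ar\cC).
\]
We show that $\E$ and $\E'$ agree as $\infty$-categories with a quadratic functor.

An object of $\E$ is a cospan $W_1\to Z\leftarrow W_2$, or equivalently an exact square with initial vertex $Y$. Setting $F_i=\fib(Y\to W_i)$, it is also the same as a cospan $F_1\to Y\leftarrow F_2$, which we write as $(Y;F_1,F_2)$. The quadratic functor of $\E$ is
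\[
\fib\bigl(\Sigma\q(Z)\to\Sigma\q(W_1)\oplus\Sigma\q(W_2)\bigr)\simeq\q(W_1)\sqcup_{\q(Z)}\q(W_2).
\]

An object of $\E'$ consists of $Y$, an arrow $F_1\to Y$, and an arrow into $Y^\vee$, which we write as the dual of $Y\to W_2$. So $\E'$ has the same underlying $\infty$-category as $\E$, and its Poincar\'e objects satisfy $F_1\simeq W_2^\vee$. Its quadratic functor is
\[
\q'(Y;F_1,F_2)=\q(Y)\times_{B(F_1,Y)}B(F_1,W_2)\simeq\fib\bigl(\q(Y)\to B(F_1,F_2)\bigr).
\]

Now consider the natural exact square
\[
\begin{tikzcd}
(Y;F_1,F_2)\ar[r]\ar[d] & (W_1;0,F_2)\ar[d]\\
(W_2;F_1,0)\ar[r] & (Z;0,0).
\end{tikzcd}
\]
The edges out of its initial vertex have fibres $(F_1;F_1,0)$ and $(F_2;0,F_2)$. On this pair the bilinear part of $\q'$ is the fibre of the identity of $B(F_1,F_2)$, so it vanishes. By (P3), $\q'$ takes the square to a pushout:
\[
\q(W_1)\sqcup_{\q(Z)}\q(W_2)\xrightarrow{\ \simeq\ }\q'(Y;F_1,F_2).
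\]
Thus $\E\simeq\E'$. The form on $Y$ is obtained through the canonical map $\q(W_1)\sqcup_{\q(Z)}\q(W_2)\to\q(Y)$, so the equivalence on Poincar\'e objects is natural in $\cC$.
\end{proof}

\begin{proposition}\label{comma}
Let $\B=\Cob(\cC[1])$. There is an equivalence of $\infty$-categories, natural in $\cC$,
\[
\B_{0/}\times_\B\B_{0/}\;\simeq\;\Cob(\cC)\times_{\Span(\cC)}\Span(\cC)_{/0}.
\]
We denote this $\infty$-category by $\cG(\cC)$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{glue} to $Q_n\cC$, noting that $(Q_n\cC)[1]=Q_n(\cC[1])$. By Lemma \ref{slices}, the $n$-simplices of the left side form the subspace where $W_1$ and $W_2$ are backward. Those of the right side form the subspace where $Y/F_1\simeq W_1$ is backward and $F_1\simeq W_2^\vee$ is forward. These conditions agree by Remark \ref{swap}.
\end{proof}

\begin{theorem}\label{spaces}
There are equivalences, natural in the Poincar\'e $\infty$-category $\cC$,
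\[
\mathcal{KR}(\cC)^{C_2}\simeq|\cG(\cC)|\simeq\GW(\cC).
\]
\end{theorem}

\begin{proof}
Let $\delta\colon\B\to\B\times\B$ be the diagonal and $f\colon\Cob(\cC)\to\Span(\cC)$ the forgetful functor. The fibre of $|\delta|$ is $\Omega|\B|=\GW(\cC)$. The fibre of $|f|$ is $\mathcal{KR}(\cC)^{C_2}$, by \eqref{fixed} and Theorem \ref{SQ}.

All constructions in Proposition \ref{comma} preserve finite products in $\cC$, and $\Catp$ is semiadditive. So $\delta$, $f$ and the equivalence of that proposition are symmetric monoidal for the direct sum, and
\[
\one/\delta\simeq\cG(\cC)\simeq(\one/f^\op)^\op.
\]
It suffices to check the hypotheses of Proposition \ref{monoidalB} for $\delta$ and $f^\op$. Conditions (1)--(3) are unchanged on passing to opposites.

(1) In any cobordism category, $(X,q)$ has dual $(X,-q)$. Indeed, the diagonal $X\to X\oplus X$ is a Lagrangian for $q\oplus(-q)$, and gives both evaluation and coevaluation. The two triangle composites are spans with invertible legs, hence equivalences, and this suffices for duality.

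(2) For $\delta$, the sum of $(Z,Z')$ and $(Z',Z)$ is diagonal. For $f$, the object $X\oplus X^\vee$ carries the hyperbolic form.

(3) A span, with or without a form, can be read in the opposite direction.

(4) Write the objects of $\cG(\cC)$ as $(Z,m_1,m_2)$ with $m_1,m_2\colon0\to Z$ in $\B$. By (3) there is a morphism $Z\to0$, so every component contains an object $(0,a,b)$. Its sum with $(0,b,a)$ is equivalent to $(0,c,c)$, where $c=a\oplus b$. Finally, $c$ defines a morphism from the unit $(0,\id,\id)$ to $(0,c,c)$. So $\pi_0|\cG(\cC)|$ is a group.
\end{proof}

\section{Comparison of genuine $C_2$-spectra}

We now deduce the main result.

\begin{theorem}\label{main}
For every stable $\infty$-category $\cC$ with genuine duality, regarded also as a Poincar\'e $\infty$-category, there is an equivalence of genuine $C_2$-spectra $\KR(\cC)\simeq\KR'(\cC)$, natural in $\cC$.
\end{theorem}

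We first recall the two definitions.

\subsection{The spectrum of Calm\`es et al.}

A $C_2$-category is a presheaf of $\infty$-categories on the orbit category of $C_2$. It is $C_2$-semiadditive if products and coproducts indexed by finite $C_2$-sets exist and agree. Both $\Catp$ and $\Sp^{C_2}$ are the values at the trivial orbit $*$ of such $C_2$-categories \cite[\S7.4]{CDH1}, \cite{Nar}.

The definition of $\KR'$ rests on the following fact \cite[Proposition 5.11, Theorem 6.5]{Nar}; see also \cite[Proposition 7.4.16]{CDH1}. Let $\E$ be $C_2$-semiadditive, and consider the $C_2$-functors from the $C_2$-category of spans of finite $C_2$-sets to $\E$ that preserve finite indexed products. Evaluation at the one-point set is an equivalence from the $\infty$-category of these functors to $\E(*)$. Thus every $x\in\E(*)$ determines a Mackey object
\[
M_x\colon\Span(\mathsf{Fin}_{C_2})\to\E(*).
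\]
The functor $E\mapsto(-)^{C_2}\circ M_E$ is the standard equivalence between genuine $C_2$-spectra and spectral Mackey functors \cite{GM,Nar}.

Since $\Catp$ is semiadditive, functors from $\Catp$ to spaces that preserve finite products, and transformations between them, lift uniquely to $\mathbb E_\infty$-monoids \cite[Corollary 2.5]{GGN}. The lift of $\GW$ is grouplike, so $\GW$ takes values in connective spectra. As in \cite[Definition 7.14]{HSV24}, $\KR'(\cC)$ is the genuine $C_2$-spectrum with Mackey functor $\GW\circ M_\cC$.

\subsection{The spectrum of Heine, Spitzweck and Verdugo}

In \cite{HSV19}, $\KR$ is defined as a lift of $\mathcal{KR}$ along $\Omega^\infty$ to a real functor with values in connective genuine $C_2$-spectra, preserving finite products and cotensors with finite $C_2$-sets; see also \cite[Section 7.2]{HSV24}. We use nothing else about the lift. In the $C_2$-category underlying a real $\infty$-category, the product indexed by $C_2$ is the cotensor with $C_2$. So $\KR$ gives a $C_2$-functor that preserves finite indexed products.

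\begin{remark}\label{connective}
Calm\`es et al.\ deloop $\GW$ to a non-connective spectrum and compose that with $M_\cC$. The spectrum $\KR'(\cC)$ of \cite{HSV24} is the connective cover of the result. Theorem \ref{main} requires this convention: $\KR(\cC)$ is connective, while the negative homotopy groups of the non-connective Grothendieck--Witt spectrum are $L$-groups \cite[Main Theorem]{CDH2}, which need not vanish.
\end{remark}

\subsection{Comparison}

\begin{proof}[Proof of Theorem \ref{main}]
The functors $\KR^{C_2}$ and $\GW$ preserve finite products and take values in connective spectra. Theorem \ref{spaces} identifies their underlying functors to spaces. By uniqueness of lifts, $\KR^{C_2}\simeq\GW$ as functors to spectra.

Since $\KR$ preserves finite indexed products, the defining property of Mackey objects gives a natural equivalence $M_{\KR(\cC)}\simeq\KR\circ M_\cC$. The spectral Mackey functor of $\KR(\cC)$ is therefore
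\[
(-)^{C_2}\circ M_{\KR(\cC)}\;\simeq\;\KR^{C_2}\circ M_\cC\;\simeq\;\GW\circ M_\cC,
\]
which is the spectral Mackey functor of $\KR'(\cC)$.
\end{proof}

\end{document}
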